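\documentclass[12pt]{JHEP3}

\usepackage{amsmath,amssymb}

\title{An Exact Bosonization Rule for $c=1$ Strings in the Double Scaling Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We express the nonrelativistic fermions of the double scaled $c=1$ and type 0A matrix models in terms of a loop variable, at any value of the string coupling. The rule contains no cutoff, no divergent normalization and no fermions of negative norm. We prove that it reproduces the whole fermion Fock space, and that the fermion number is itself a function of the loop variable.}

\keywords{D-branes, Matrix Models}

\begin{document}

\section{Introduction}
In two-dimensional string theory one can ask how D-branes are made out of closed strings and hope for an exact answer (see \cite{rev} for reviews). The matrix model reduces to free nonrelativistic fermions, which are identified with D-branes, while the closed string field is the density of eigenvalues \cite{DJ}. The question is then how to write the fermion in terms of the density.

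Several kinds of bosonization are known. The rule of \cite{GK} uses the fluctuation of the density and is approximate. The asymptotic or light-cone modes of the fermions can be bosonized exactly \cite{MPR,AKK}, but the resulting boson is not the eigenvalue density. The same is true of the exact oscillators of \cite{DMS}, which shift the occupied levels. They were turned into a lattice boson in \cite{MM}, and very recently this was carried to the double scaling limit \cite{GMM}, where it is stressed that perturbative collective field theory gives divergent answers for quantities which are finite for the fermions.

The work closest to ours is that of Ishibashi and Yamaguchi \cite{IY}. Their fermion is essentially $\det(\zeta-M)$, written as a regularized exponential of the loop variable, times an operator which inserts an eigenvalue at $\zeta$. It is accompanied by a second fermion of negative norm. When they expand around the double scaled vacuum, the normalization of the fermion diverges and the condition which removes the second fermion becomes delicate. These problems were left open.

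In this paper we give a rule which holds in the double scaled theory itself, for every value of the chemical potential $\mu$:
\begin{equation}
\psi(y)=\chi(y)\,u^{-Q-1}
\exp\left[-\int_0^\infty\frac{dl}{l}(e^{lu}-1)\bigl(\varphi(l)-\varphi_0(l)\bigr)\right]
\exp\left[\int_0^\infty\frac{dl}{l}e^{-lu}\bar\varphi(l)\right].
\label{rule}
\end{equation}
Here $\chi$ is the exact wave function at the Fermi level and $u=1+(\mathrm{arcsinh}\,y)^2$. The loop variable $\varphi$ is built from $u$, and $\varphi_0$ is its value when the eigenvalues sit at the nodes of $\chi$. The zero mode $Q$ is a function of $\varphi$, and the first exponential is defined by analytic continuation in $u$. We construct a positive inner product for functionals of $\varphi$ and prove that eq.(\ref{rule}) makes this space unitarily equivalent to the Fock space over the Fermi sea. No expansion in $1/\mu$ is used. We also show that the factor $\det(\zeta-M)$ of \cite{IY} has no finite counterpart in this space, so that the rule had to be modified.

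Some of our tools come from the theory of determinantal point processes. Neretin embedded the $L^2$ space of such a process in a fermion Fock space \cite{Neretin}, and Olshanski identified the two descriptions for certain lattice processes \cite{Olshanski}. Bufetov showed that, for kernels of Christoffel--Darboux type, moving a particle changes the measure by a regularized product \cite{Bufetov}. Section 3 uses these ideas, and the variance argument of Ghosh and Peres \cite{GP}, with direct proofs. The $c=1$ kernel is not given in Christoffel--Darboux form. The main new step is to construct a kernel of that form from the nodes of $\chi$ and to prove that it has the same Fock space.

The paper is arranged as follows. Section 2 introduces the loop variable and the wave functions attached to the nodes. In section 3 we construct the Hilbert space and the fermions. In section 4 we show that the Fermi sea is a state in this space. Section 5 treats the Hamiltonian, the relation to \cite{IY} and a nonperturbative effect, and section 6 contains our conclusions.

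\section{Collective field theory}
The singlet sector of the double scaled matrix model consists of free fermions with the one particle Hamiltonian
\begin{equation}
h=-\frac12\partial_y^2-\frac12y^2+\frac{\nu^2-\frac14}{2y^2}+\mu ,\qquad y>0 .
\end{equation}
We allow any real $\mu$ and any $\nu>-1$, with the boundary condition that selects the behavior $y^{\frac12+\nu}$ at the origin. No condition is needed at infinity. The values $\nu=\pm\frac12$ give the $c=1$ string with a Dirichlet or Neumann wall at the top of the potential, and $\nu=0,1,2,\dots$ give the type 0A string with flux $\nu$ \cite{hat}. We denote the projection on $h<0$ by $P_F$.

We write $\psi(f)=\int dy\,\bar f(y)\psi(y)$ and $\psi^\dagger(f)=\psi(f)^\dagger$. The Fock space of a projection $P$ is the representation of the canonical anticommutation relations generated from a vector which is annihilated by $\psi(f)$ when $Pf=0$ and by $\psi^\dagger(f)$ when $Pf=f$. It is irreducible. The Fock spaces of $P$ and $P'$ are unitarily equivalent if and only if $P-P'$ is a Hilbert--Schmidt operator \cite{PS}. We denote the Hilbert--Schmidt norm by $\|\cdot\|_2$ and write $X\simeq X'$ when $\|X-X'\|_2<\infty$. The letters $C,c$ stand for positive constants, which may depend on $\mu$, $\nu$ and on the integer $q$ introduced later.

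\subsection{The wave function at the Fermi level}
The regular solution of $h\phi=E\phi$ is
\begin{equation}
\phi_E(y)=y^{\frac12+\nu}e^{-iy^2/2}\,{}_1F_1\Bigl(\tfrac{1+\nu+i(E-\mu)}{2};1+\nu;iy^2\Bigr)=A_+f_++A_-f_- .
\end{equation}
The connection formula for ${}_1F_1$ \cite{DLMF} gives
\begin{equation}
A_\pm=\frac{\Gamma(1+\nu)\,e^{-\frac\pi4(E-\mu)\mp\frac{i\pi}{4}(1+\nu)}}{\Gamma\bigl(\frac{1+\nu\pm i(E-\mu)}{2}\bigr)},
\qquad
f_\pm=y^{-\frac12\pm i(E-\mu)}e^{\pm iy^2/2}\bigl(1+O(y^{-2})\bigr),
\label{jost}
\end{equation}
uniformly for bounded complex $E$ and $|\arg y|\le\pi/3$. For $\mathrm{Im}\,E>0$ and $x<y$,
\begin{equation}
(h-E)^{-1}(x,y)=i\Bigl(f_-(x)+\frac{A_+}{A_-}f_+(x)\Bigr)f_+(y).
\label{green}
\end{equation}
Since $A_-\ne0$ for $\mathrm{Im}\,E\ge0$, the spectrum is absolutely continuous and
\begin{equation}
P_F(x,y)=\int_{-\infty}^0\frac{dE}{2\pi|A_+|^2}\,\phi_E(x)\phi_E(y).
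\end{equation}

Let us put $y=\sinh\tau$, so that $\tau$ is asymptotically the time of flight. When we use $\tau$ as the coordinate, wave functions are multiplied by $\sqrt{\cosh\tau}$. Let $\theta_t$ be the indicator function of $\tau\le t$. As $E\to-\infty$ the factor $|A_+|^{-2}$ decays exponentially, while the power series gives $|\phi_E|\le Cy^{\frac12+\nu}e^{C\sqrt{|E|}}$ on a bounded interval. Hence
\begin{equation}
\theta_tP_F\simeq0\qquad\text{for every }t.
\label{local}
\end{equation}

We define $\chi=\phi_0/(2|A_+(0)|)$ and $\hat\chi=\sqrt{\cosh\tau}\,\chi$. Writing $f_\pm$ in terms of modulus and phase, we have for large $\tau$
\begin{equation}
\hat\chi=\alpha\sin S,\qquad \alpha=1+O(e^{-2\tau}),\qquad S=\frac{y^2}{2}-\mu\ln y+\delta+O(e^{-2\tau}),
\label{phase}
\end{equation}
where
\begin{equation}
\delta=\frac{\pi(1-\nu)}{4}+\arg\Gamma\Bigl(\frac{1+\nu+i\mu}{2}\Bigr).
\label{delta}
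\end{equation}
The function $S(\tau)$ is analytic for large $\mathrm{Re}\,\tau$ and $|\mathrm{Im}\,\tau|\le1$. Its expansion can therefore be differentiated in a narrower strip, and $S'=\frac14e^{2\tau}+O(1)$.

We fix a large $R$ with $\cos S(R)=0$, and let $\Sigma$ be the half strip $\mathrm{Re}\,\zeta\ge R$, $|\mathrm{Im}\,\zeta|\le\frac12$. There $\mathrm{Re}\,S'\ge c|S'|$. Thus $\mathrm{Im}\,S(t+i\eta)$ has the sign of $\eta$, and
\begin{equation}
|\mathrm{Im}\,S(t+i\eta)|\ge c|\eta|e^{2t},\qquad |\mathrm{Re}\,S(t+i\eta)-S(t)|\le C|\mathrm{Im}\,S(t+i\eta)|.
\end{equation}
It follows that $\sin S$ has only real zeros in $\Sigma$, and that $\cot S$ is uniformly bounded on the vertical segments through the zeros of $\cos S$. On the upper and lower edges, $\cot S=\mp i+O(\exp(-ce^{2t}))$.

Let $\tau_1<\tau_2<\cdots$ be the nodes of $\chi$. They are simple zeros. For $\tau_k>R$ the spacing $\Delta_k=\tau_{k+1}-\tau_k$ is comparable to $1/S'(\tau_k)$, and hence to $e^{-2\tau_k}$.

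\subsection{Loop variables}
A configuration $Y=\{y_1<y_2<\cdots\}$ is a set of eigenvalues with finitely many in each bounded interval. We put $u=1+\tau^2$, $u_i=u(y_i)$, $a_k=1+\tau_k^2$, and define for $l>0$
\begin{equation}
\varphi(l)=\sum_ie^{-lu_i},\qquad\varphi_0(l)=\sum_ke^{-la_k}.
\end{equation}
The loop variable $\varphi$ is the Laplace transform of the eigenvalue density in the coordinate $u$. It determines $Y$, so a functional of $\varphi$ is the same thing as a function of $Y$. As in \cite{IY} we set $\bar\varphi(l)=l\,\delta/\delta\varphi(l)$. It will occur only in the shift operator
\begin{equation}
\exp\left[\int_0^\infty\frac{dl}{l}e^{-lu(y)}\bar\varphi(l)\right]\Psi[\varphi]=\Psi[\varphi+e^{-lu(y)}]=\Psi(Y\cup y),
\end{equation}
which we take as the definition of the left hand side.

We compare $Y$ with the nodes through $D(s)=\#\{u_i\le s\}-\#\{a_k\le s\}$, and consider configurations for which
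\begin{equation}
\int_1^\infty\frac{ds}{s^2}\,|D(s)|<\infty .
\label{summable}
\end{equation}
Then $\varphi(l)-\varphi_0(l)=l\int ds\,e^{-ls}D(s)$. For $\mathrm{Re}\,w<1$ the integrals in
\begin{equation}
\Pi(w;Y)\equiv\exp\left[-\int_0^\infty\frac{dl}{l}(e^{lw}-1)(\varphi-\varphi_0)\right]
=\exp\left[-\int_1^\infty ds\,\frac{wD(s)}{s(s-w)}\right]
\end{equation}
converge absolutely. Integrating by parts up to a point $s_0$ where $D$ does not jump, we get
\begin{equation}
\Pi(w;Y)=\frac{\prod_{u_i<s_0}(1-w/u_i)}{\prod_{a_k<s_0}(1-w/a_k)}
\Bigl(1-\frac w{s_0}\Bigr)^{-D(s_0)}
\exp\left[-\int_{s_0}^\infty ds\,\frac{wD(s)}{s(s-w)}\right].
\label{product}
\end{equation}
This continues $\Pi$ to $|w|<s_0$, and so to a meromorphic function on the plane. The poles are cancelled by the nodes in the product $\chi(y)\Pi(u(y);Y)$, which vanishes exactly at the points of $Y$. Moreover
\begin{equation}
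\Pi(w;Y\cup x)=\Bigl(1-\frac{w}{u(x)}\Bigr)\Pi(w;Y).
\label{addone}
\end{equation}

\subsection{Wave functions attached to the nodes}
To each node we attach a function of the type used in cardinal series,
\begin{equation}
e_k=c_k\frac{\hat\chi(\tau)}{\tau^2-\tau_k^2},\qquad c_k^2=\frac{4\tau_k^2}{\pi S'(\tau_k)},
\end{equation}
with $c_k=1$ for the finitely many $\tau_k<R$. The numbers $b_k=c_k/\tau_k^2$ are square summable, because $\sum\Delta_k/\tau_k^2<\infty$. We define $T\xi=\sum_k\xi_ke_k$ for $\xi\in\ell^2$, and the kernel
\begin{equation}
K(\tau,\sigma)=\frac{\sin(S(\tau)-S(\sigma))}{\pi(\tau-\sigma)}-\frac{\sin(S(\tau)+S(\sigma))}{\pi(\tau+\sigma)}
\label{K}
\end{equation}
for $\tau,\sigma>R$, with $K=0$ otherwise. We are going to show that
\begin{equation}
T^\dagger T\simeq1,\qquad TT^\dagger\simeq K.
\label{TT}
\end{equation}
It is convenient to start from $\tilde e_k=c_k\sin S/(\tau^2-\tau_k^2)$ for $\tau,\tau_k>R$, with $\tilde e_k=0$ otherwise, and the corresponding operator $\tilde T$. We will use the bound
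\begin{equation}
|\zeta^2-\tau^2|^{-1}\le C|\zeta|^2/\tau^2\qquad(\zeta\in\partial\Sigma,\ \tau\ge R+c),
\label{edge}
\end{equation}
which is seen by treating $|\zeta|\le\tau/2$ and $|\zeta|>\tau/2$ separately.

For the inner products we write $\sin^2S=\frac12\mathrm{Re}(1-e^{2iS})$ and move the contour to the upper half $\gamma_+$ of $\partial\Sigma$. Since $1-e^{2iS}$ vanishes at the nodes, there is a pole only for $j=k$, and its half residue contributes 1. For $\tau_j,\tau_k>R$ we obtain
\begin{equation}
(\tilde e_j,\tilde e_k)=\delta_{jk}+\frac{c_jc_k}{2}\,\mathrm{Re}\int_{\gamma_+}\frac{(1-e^{2iS})\,d\zeta}{(\zeta^2-\tau_j^2)(\zeta^2-\tau_k^2)} .
\end{equation}
The term with $e^{2iS}$ is $O(b_jb_k)$ by eq.(\ref{edge}). In the other term we deform $\gamma_+$ to the segment from $R$ to $0$ followed by the positive imaginary axis. The axis does not contribute to the real part, and the segment gives $O(b_jb_k)$. Therefore $\tilde T^\dagger\tilde T\simeq1$.

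For $\tilde T\tilde T^\dagger$ we define $r(\tau)$ by
\begin{equation}
\sum_{\tau_k>R}\frac{2\tau}{S'(\tau_k)(\tau^2-\tau_k^2)}=\cot S(\tau)+r(\tau).
\end{equation}
The poles cancel, so $r$ is smooth for $\tau\ge R$. Partial fractions give
\begin{equation}
\sum_k\tilde e_k(\tau)\tilde e_k(\sigma)=K(\tau,\sigma)-\frac{\sin S(\tau)\sin S(\sigma)}{\pi}
\left[\frac{r(\tau)-r(\sigma)}{\tau-\sigma}+\frac{r(\tau)+r(\sigma)}{\tau+\sigma}\right].
\label{sum}
\end{equation}
By the residue theorem,
\begin{equation}
r(\tau)=-\frac1{2\pi i}\oint_{\partial\Sigma}d\zeta\,\frac{2\tau\cot S(\zeta)}{\zeta^2-\tau^2}.
\end{equation}
The limiting values $\mp i$ on the horizontal edges contribute a multiple of $\ln|(\tau-R-\frac i2)/(\tau+R+\frac i2)|$. The rest is estimated by eq.(\ref{edge}). Thus $r$ and $r'$ are $O(1/\tau)$. The bracket in eq.(\ref{sum}) is then square integrable, as one sees by using $r'\in L^2$ for $|\tau-\sigma|<1$ and $r\in L^2$ elsewhere. Hence $\tilde T\tilde T^\dagger\simeq K$.

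Finally $T\simeq\tilde T$. Indeed, apart from finitely many $k$, the region $\tau<R$ contributes at most $C\sum b_k^2$ to $\|T-\tilde T\|_2^2$. The region $\tau>R$ contributes $\int d\tau(\alpha-1)^2\sum_k\tilde e_k^2$, which is finite since $\sum_k\tilde e_k^2\le Ce^{2\tau}$ by eq.(\ref{sum}). This proves eq.(\ref{TT}).

Every vector in the range of $T$ has the form
\begin{equation}
T\xi=\hat\chi\sum_k\frac{c_k\xi_k}{u-a_k},
\label{mero}
\end{equation}
and the series defines a meromorphic function of $u$ because $b\in\ell^2$. Its residues determine $\xi$, so $T$ is injective. Together with $T^\dagger T\simeq1$ this gives $T^\dagger T\ge c$. The range $\mathcal E_0$ of $T$ is therefore closed, and its projection satisfies
\begin{equation}
P_0=T(T^\dagger T)^{-1}T^\dagger\simeq K .
\label{P0K}
\end{equation}

We also need to know how well $e_k$ is localized. Let $\Lambda_t$ be the projection in $\ell^2$ on the indices with $\tau_k\le t$. Then $\|\theta_t\tilde T-\tilde T\Lambda_t\|_2^2$ is the total weight of the $\tilde e_k$ on the side of $t$ opposite to $\tau_k$. For the two nodes nearest to $t$ on either side we use $\|\tilde e_k\|\le C$. For the others we use $\tilde e_k^2\le C\Delta_k/(\tau-\tau_k)^2$, and for $t>R$ they contribute at most
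\begin{equation}
C\sum_{\tau_k<t}\frac{\Delta_k}{t-\tau_k}+C\sum_{\tau_k>t}\frac{t\,\Delta_k}{\tau_k(\tau_k-t)}\le C\ln(te^{2t}).
\end{equation}
Consequently
\begin{equation}
\|\theta_tT-T\Lambda_t\|_2^2\le C(1+t).
\label{localized}
\end{equation}

\section{Bosonization}
The form of the rule can be guessed as follows. In the vacuum the string field is approximately a massless scalar on a half line, with correlations logarithmic in $\tau-\tau'$ and $\tau+\tau'$. This suggests a Vandermonde determinant in $\tau^2$ in place of one in $y$. Separating one eigenvalue from it leaves a characteristic polynomial, of which $\Pi$ is a convergent version. We are led to
\begin{equation}
V(y;Y)=\chi(y)\,u^{-Q(Y)-1}\,\Pi(u;Y),\qquad u=u(y),
\label{V}
\end{equation}
where $Q$ counts the excess of eigenvalues. The precise meaning of eq.(\ref{rule}) and of its conjugate is, for $f$ of bounded support,
\begin{eqnarray}
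(\psi(f)\Psi)(Y)&=&\int dy\,\bar f(y)\,V(y;Y)\,\Psi(Y\cup y),\nonumber\\
(\psi^\dagger(f)\Psi)(Y)&=&\sum_{y\in Y}f(y)\,\frac{\Psi(Y\setminus y)}{V(y;Y\setminus y)} .
\label{psi}
\end{eqnarray}

The guess plays no role in what follows. We will construct an integer valued function $Q$ of $\varphi$ and a positive measure $m$, and prove two statements.
\begin{itemize}
\item[(A)] The operators (\ref{psi}) are bounded on $L^2(m)$ and adjoint to each other. They satisfy the canonical anticommutation relations, and $\psi^\dagger(y)\psi(y)$ is multiplication by $\sum_i\delta(y-y_i)$.
\item[(B)] This representation is irreducible and unitarily equivalent to the Fock space of $P_F$.
\end{itemize}

\subsection{Collective field Hilbert space}
We use the following facts about determinantal measures \cite{Soshnikov}. If a projection $P$ satisfies $\theta_tP\simeq0$ for all $t$, there is a unique probability measure on configurations with correlation functions $\det P(y_i,y_j)$. For finite rank it is the square of the Slater determinant. The mean of $\sum_if(y_i)$ is $\mathrm{Tr}fP$, and its variance is $\|(1-P)fP\|_2^2=\frac12\|[f,P]\|_2^2$. If projections increase to $P$, their measures converge weakly to that of $P$.

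For integers $q$ and $n>|q|$, let $\mathcal E_{q,n}$ be the space of wave functions
\begin{equation}
\frac{\chi(y)\,u^{-q}\,\mathcal P(u)}{\prod_{k\le n}(1-u/a_k)},
\end{equation}
where $\mathcal P$ is a polynomial of degree less than $n+q$. These spaces increase with $n$. Let $\mathcal E_{q,\infty}$ be the closure of their union, and $P_{q,n}$ the projection on $\mathcal E_{q,n}$. We often drop the label $n=\infty$. This agrees with the earlier notation, because $\mathcal E_{0,n}$ is spanned by $e_1,\dots,e_n$.

For $q>0$ one obtains $\mathcal E_{q,n}$ from $\mathcal E_{0,n}$ by adding $\chi u^{-1},\dots,\chi u^{-q}$. For $q<0$ one imposes a zero of order $|q|$ at $u=0$ on the function multiplying $\chi$. The same holds for $n=\infty$, since the series in eq.(\ref{mero}) is regular at $u=0$ and its Taylor coefficients there are continuous in $\xi$. Thus, for finite or infinite $n$,
\begin{equation}
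P_{q,n}-P_{0,n}=\mathrm{sgn}(q)\times(\text{a projection of rank }|q|).
\label{rank}
\end{equation}
Eq.(\ref{localized}) shows that $\theta_tP_{q,n}\simeq0$. Let $m_{q,n}$ be the determinantal measure of $P_{q,n}$, and $\langle\cdots\rangle_{q,n}$ the average over it. For finite $n$ it is the distribution of $n+q$ eigenvalues with the wave function
\begin{equation}
\prod_{i<j}(u_j-u_i)\prod_i\frac{\chi(y_i)\,u_i^{-q}}{\prod_{k\le n}(1-u_i/a_k)},
\label{slater}
\end{equation}
and $m_q$ is the weak limit of these distributions.

Let $D_n$ be defined like $D$, with only the first $n$ nodes. We claim that
\begin{equation}
\bigl\langle|D_n(s)|\bigr\rangle_{q,n}\le C\sqrt s
\label{disc}
\end{equation}
uniformly in $n\le\infty$. To see this, let $T_n$ be the restriction of $T$ to the first $n$ coordinates, and $W=T_n(T_n^\dagger T_n)^{-1/2}$, so that $WW^\dagger=P_{0,n}$. Since $T_n^\dagger T_n$ is a submatrix of $T^\dagger T$, we have $T_n^\dagger T_n\ge c$ and $\|T_n^\dagger T_n-1\|_2\le C$. Hence $\|W-T_n\|_2\le C$. By eq.(\ref{localized}) the operator
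\begin{equation}
X=\theta_tW-W\Lambda_t=\theta_tW(1-\Lambda_t)-(1-\theta_t)W\Lambda_t
\end{equation}
satisfies $\|X\|_2^2\le C(1+t)$. For $q=0$ and $s=1+t^2$, the mean of $D_n(s)$ is
\begin{equation}
\|\theta_tW(1-\Lambda_t)\|_2^2-\|(1-\theta_t)W\Lambda_t\|_2^2 ,
\end{equation}
and its variance is $\|(1-P_{0,n})X\|_2^2$. Both are at most $\|X\|_2^2$ in absolute value. For other $q$, eq.(\ref{rank}) changes the mean by at most $|q|$ and the standard deviation by at most $2\sqrt{|q|}$. This proves eq.(\ref{disc}). In particular, the condition (\ref{summable}) holds almost surely for every $m_q$.

\subsection{The zero mode}
The label $q$ can be read off from the short loops. Let us define
\begin{equation}
Q=\lim_{\epsilon\to0}\frac1{\ln(1/\epsilon)}\int_\epsilon^1\frac{dl}{l}\bigl(\varphi(l)-\langle\varphi(l)\rangle_0\bigr).
\label{Q}
\end{equation}
Before the limit this is $\sum_ig_\epsilon(u_i)$ minus its mean in $m_0$, where
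\begin{equation}
g_\epsilon(u)=\frac1{\ln(1/\epsilon)}\int_\epsilon^1\frac{dl}{l}e^{-lu}.
\end{equation}
We have $0\le g_\epsilon\le1$ and $g_\epsilon\to1$ pointwise. By eq.(\ref{rank}), the mean in $m_q$ is $\mathrm{Tr}\,g_\epsilon(P_q-P_0)\to q$.

The variance is $\frac12\|[g_\epsilon,P_q]\|_2^2$. Since $P_q\simeq K$, dominated convergence gives $\|[g_\epsilon,P_q-K]\|_2\to0$. For the remaining part we use $|K|\le C/|\tau-\sigma|$ and regard $g_\epsilon$ as a function of $v=\ln\tau$. It is monotonic, and $|\partial_vg_\epsilon|\le2u|\partial_ug_\epsilon|\le2/\ln(1/\epsilon)$. Therefore
\begin{equation}
\|[g_\epsilon,K]\|_2^2\le C\int dv\,dv'\,\frac{(g_\epsilon(v)-g_\epsilon(v'))^2}{\sinh^2\frac{v-v'}2}
\le C\int dv\,(\partial_vg_\epsilon)^2\le\frac{C}{\ln(1/\epsilon)} .
\end{equation}
Thus the limit (\ref{Q}) exists in $L^2(m_q)$ and equals $q$.

By a diagonal argument we can fix a sequence $\epsilon_j\to0$ along which it converges almost surely for all $q$. From now on we keep only the configurations which satisfy eq.(\ref{summable}) and for which this limit is an integer. This set is preserved when an eigenvalue is added or removed, and $Q(Y\cup x)=Q(Y)+1$. The measure $m_q$ is carried by $\{Q=q\}$. From eqs.(\ref{addone}) and (\ref{V}) we obtain
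\begin{equation}
V(y;Y\cup x)=\Bigl(\frac1{u(y)}-\frac1{u(x)}\Bigr)V(y;Y).
\label{exchange}
\end{equation}
The antisymmetry of this factor is the origin of the Fermi statistics.

\subsection{Bosonization}
We first relate $m_q$ to $m_{q-1}$. If one eigenvalue $y$ is separated from the wave function (\ref{slater}), it becomes, up to a sign, the wave function of the rest with labels $(q-1,n)$ times
\begin{equation}
V_n(y;Y)=\chi(y)\,u^{-q}\,\frac{\prod_i(1-u/u_i)}{\prod_{k\le n}(1-u/a_k)} .
\end{equation}
Hence there is a constant $C_{q,n}>0$ such that, for any $F\ge0$ and any $f$,
\begin{eqnarray}
\Bigl\langle\sum_{y\in Y}F(y,Y\setminus y)\Bigr\rangle_{q,n}&=&C_{q,n}\Bigl\langle\int dy\,V_n(y;Y)^2F(y,Y)\Bigr\rangle_{q-1,n},
\label{finite1}\\
(f,P_{q,n}f)&=&C_{q,n}\Bigl\langle\Bigl|\int dy\,\bar f(y)V_n(y;Y)\Bigr|^2\Bigr\rangle_{q-1,n}.
\label{finite2}
\end{eqnarray}
The second equation is the formula for the one body density matrix of a Slater determinant.

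Now we let $n\to\infty$. The law of $Y$ converges weakly, and for large $n$ the restriction of $D_n$ to $s<s_0$ is a continuous function of $Y$ with values in $L^1(ds/s^2)$. By eq.(\ref{disc}), the part with $s>s_0$ has mean norm at most $Cs_0^{-1/2}$, uniformly in $n$. So the pair $(Y,D_n)$ converges in law, and by Skorokhod's theorem we may realize it so that it converges almost surely. The ratio of products in $V_n$ is given by eq.(\ref{product}) with $D_n$ in place of $D$. It follows that $V_n(\cdot\,;Y)\to V(\cdot\,;Y)$ locally uniformly, and the same is true with one eigenvalue removed.

In eq.(\ref{finite1}) we take $F$ bounded, continuous and compactly supported in $y$, and multiply it by $\gamma(V_n)$, where $\gamma\ge0$ is continuous with compact support in $\mathbb R\setminus\{0\}$. The integral on the right is then bounded. The sum on the left is bounded by a multiple of the number of eigenvalues in a fixed interval, whose second moment is uniformly bounded. Thus both averages converge. Since $V(y;Y)$ is finite and nonzero for $y\notin Y$, both limits are positive for suitable $F$ and $\gamma$. Therefore $C_{q,n}$ tends to a limit $C_q$ with $0<C_q<\infty$. Letting $\gamma$ increase to 1, we obtain eq.(\ref{finite1}) for $n=\infty$, first for these $F$ and hence as an equality of measures.

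The measure of the collective field theory is defined by
\begin{equation}
m=\sum_{q\in\mathbb Z}N_qm_q,\qquad N_0=1,\qquad N_{q-1}=C_qN_q .
\end{equation}
With these weights the constants drop out, and for every $F\ge0$
\begin{equation}
\int dm(Y)\sum_{y\in Y}F(y,Y\setminus y)=\int dm(Y)\int dy\,V(y;Y)^2F(y,Y).
\label{gnz}
\end{equation}
This is the familiar integral characterization of a Gibbs measure \cite{NZ}.

Let us fix an interval $B=(0,L)$, and let $m^B$ be the restriction of $m$ to the configurations with no eigenvalue in $B$. For such a $Y$ and $x_1,\dots,x_j\in B$ we put
\begin{equation}
V^{(j)}(x_1,\dots,x_j;Y)=V(x_1;Y)\,V(x_2;Y\cup x_1)\cdots V(x_j;Y\cup\{x_1,\dots,x_{j-1}\}).
\end{equation}
By eq.(\ref{exchange}) this is antisymmetric in the $x_i$, and it is nonzero almost everywhere. Applying eq.(\ref{gnz}) $j$ times to the configurations with $j$ eigenvalues in $B$, we find
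\begin{equation}
\int dm\,|\Psi|^2=\sum_{j\ge0}\int dm^B(Y)\int_{B^j}d^jx\,|\Psi^{(j)}|^2,\qquad
\Psi^{(j)}=\frac{V^{(j)}}{\sqrt{j!}}\,\Psi(Y\cup\{x_1,\dots,x_j\}).
\end{equation}
Hence $\Psi\mapsto(\Psi^{(j)})$ is a unitary map
\begin{equation}
L^2(m)\longrightarrow\mathcal F_B\otimes L^2(m^B),
\label{factor}
\end{equation}
where $\mathcal F_B$ is the ordinary antisymmetric Fock space over $L^2(B)$. For $f$ supported in $B$, the operators (\ref{psi}) become
\begin{eqnarray}
(\psi(f)\Psi)^{(j)}&=&\sqrt{j+1}\int dx\,\bar f(x)\,\Psi^{(j+1)}(x_1,\dots,x_j,x;Y),\nonumber\\
(\psi^\dagger(f)\Psi)^{(j)}&=&\frac1{\sqrt j}\sum_{i=1}^j(-1)^{j-i}f(x_i)\,\Psi^{(j-1)}(x_1,\dots,x_{i-1},x_{i+1},\dots,x_j;Y).
\end{eqnarray}
These are the standard annihilation and creation operators on $\mathcal F_B$. They have norm $\|f\|$, and their number density counts the $x_i$. Since $L$ is arbitrary, the operators extend by continuity to all $f\in L^2$, and statement (A) is proved.

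\subsection{Description via fermions}
Let $\mathbf 1_q$ be the indicator function of $\{Q=q\}$. We show that $L^2(m)$ is the Fock space of $P_0$, with vacuum $\mathbf 1_0$.

Define a positive operator $\Gamma$ by $(f,\Gamma f)=\|\psi(f)\mathbf 1_0\|^2$. For $f$ of compact support in $(0,\infty)$, eq.(\ref{finite2}) and Fatou's lemma give
\begin{equation}
(f,\Gamma f)=C_0\Bigl\langle\Bigl|\int dy\,\bar fV\Bigr|^2\Bigr\rangle_{-1}\le\lim_{n\to\infty}(f,P_{0,n}f)=(f,P_0f),
\end{equation}
so that $\Gamma\le P_0$. On the other hand, $\mathrm{Tr}\,\theta_t\Gamma\theta_t$ and $\mathrm{Tr}\,\theta_tP_0\theta_t$ are both equal to the mean number of eigenvalues with $\tau\le t$, which is finite. Therefore $\Gamma=P_0$. This says that $\psi(f)\mathbf 1_0=0$ when $P_0f=0$. By the anticommutation relation, it also gives $\psi^\dagger(f)\mathbf 1_0=0$ when $P_0f=f$.

It remains to see that $\mathbf 1_0$ generates the whole space. By eq.(\ref{factor}), the von Neumann algebra of the fermions contains multiplication by every bounded function of $Y\cap B$. As $B$ is arbitrary, it contains all of $L^\infty(m)$. The subspace generated from $\mathbf 1_0$ thus consists of all the functions supported on some set $Z\supset\{Q=0\}$. Suppose that $Z$ contains $\{Q=q\}$. As $f$ runs over the indicator functions of rational intervals, the functions $\psi(f)\mathbf 1_q$ have no common zero on $\{Q=q-1\}$, and the functions $\psi^\dagger(f)\mathbf 1_q$ have none on $\{Q=q+1\}$. So $Z$ contains these sets too, up to measure zero, and by induction it is everything.

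\section{The Fermi sea}
In view of eq.(\ref{P0K}) and section 3.4, statement (B) will follow from
\begin{equation}
P_F\simeq K .
\label{PFK}
\end{equation}
We prove this with the resolvent $G_\omega=(h-i\omega)^{-1}$, which is a standard way to compute such kernels (see for example \cite{Dean}). On the imaginary axis there are no turning points at large $y$, so the WKB estimates are uniform. Since zero is not an eigenvalue of $h$,
\begin{equation}
P_F=\frac12-\frac1\pi\int_0^\infty d\omega\,\mathrm{Re}\,G_\omega .
\label{PFint}
\end{equation}
By eq.(\ref{local}) we only need the region $x,y>\sinh R$. The kernel of $P_F$ is locally square integrable, so it is determined by test functions with disjoint supports, for which the term $\frac12$ drops out.

\subsection{The resolvent}
We fix $y_*$ with $y_*^2>4|\mu|+1$, and assume that $R$ was chosen with $\sinh R>y_*+1$. For $y\ge y_*$ let $p(y)=\sqrt{y^2-2\mu+2i\omega}$. Then $0\le\arg p\le\pi/4$, $\mathrm{Im}\,p\ge\omega/|p|$, and $|p|$ is increasing and comparable to $\sqrt{y^2+\omega}$. The WKB resolvent is the symmetric kernel given for $x<y$ by
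\begin{equation}
G^0_\omega(x,y)=\frac{i\,e^{i\Phi_\omega}}{\sqrt{p(x)p(y)}},\qquad\Phi_\omega=\int_x^yds\,p(s).
\end{equation}
The bound on $\mathrm{Im}\,p$ gives $\int dy\,|G^0_\omega(x,y)|^2\le1/(\omega|p(x)|)$. Hence, for any function $w(x)$,
\begin{equation}
\|wG^0_\omega\|_2^2\le\frac1\omega\int_{y_*}^\infty dx\,\frac{|w(x)|^2}{|p(x)|} .
\label{basic}
\end{equation}

Consider first $\omega\ge1$. Since $|p^{1/2}(p^{-1/2})''|\le C|p|^{-2}$, we have $(h-i\omega)G^0_\omega=1+O(x^{-2})G^0_\omega$. Let $\eta(x)$ be a smooth function which rises from 0 to 1 on $[y_*,y_*+1]$. On functions supported in $y>\sinh R$,
\begin{equation}
(h-i\omega)\,\eta G^0_\omega=1+\mathcal R_\omega,\qquad
|\mathcal R_\omega(x,y)|\le C\bigl(x^{-2}+|p(x)|\,1_{[y_*,y_*+1]}(x)\bigr)|G^0_\omega(x,y)| .
\end{equation}
Therefore $\eta G^0_\omega-G_\omega=G_\omega\mathcal R_\omega$ on such functions. Eq.(\ref{basic}) gives $\|\mathcal R_\omega\|_2\le C\omega^{-1/4}$, and $\|G_\omega\|\le1/\omega$. In the region of interest we get
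\begin{equation}
\|G_\omega-G^0_\omega\|_2\le C\omega^{-5/4}\qquad(\omega\ge1).
\label{large}
\end{equation}

For $\omega<1$ we use the exact formula (\ref{green}). By eq.(\ref{jost}) its first term is $G^0_\omega(1+O(x^{-2}))$ for $x<y$. At $E=i\omega$ we have $A_+/A_-=-e^{2i\delta}(1+O(\omega))$, so its second term is
\begin{equation}
G^1_\omega\bigl(1+O(\omega)+O(x^{-2})\bigr),\qquad G^1_\omega=-i\,(xy)^{-\frac12-\omega}e^{i(S(x)+S(y))},
\end{equation}
where $S$ is regarded as a function of $y$. We have $\|G^1_\omega\|_2\le C/\omega$, while $x^{-2}G^0_\omega$ and $x^{-2}G^1_\omega$ have norms at most $C\omega^{-1/2}$. Thus
\begin{equation}
\|G_\omega-G^0_\omega-G^1_\omega\|_2\le C\omega^{-1/2}\qquad(\omega<1).
\label{small}
\end{equation}
Both errors (\ref{large}) and (\ref{small}) are integrable in $\omega$.

\subsection{The integral over $\omega$}
For $x<y$ we put
\begin{equation}
t_\omega=\int_x^y\frac{ds}{p(s)},\qquad\beta_\omega=\frac1{\sqrt{p(x)p(y)}\;t_\omega}.
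\end{equation}
Since $\partial_\omega e^{i\Phi_\omega}=-t_\omega e^{i\Phi_\omega}$, integration by parts gives
\begin{equation}
\int_0^\infty d\omega\,G^0_\omega=i\beta_0e^{i\Phi_0}+i\int_0^\infty d\omega\,(\partial_\omega\beta_\omega)\,e^{i\Phi_\omega},
\label{parts}
\end{equation}
and
\begin{equation}
\partial_\omega\ln\beta_\omega=\frac{i}{t_\omega}\int_x^y\frac{ds}{p(s)}\left[\frac1{p(s)^2}-\frac1{2p(x)^2}-\frac1{2p(y)^2}\right].
\end{equation}
The bracket is bounded by $\int_x^y|(p^{-2})'|\le C|p(x)|^{-2}\int_x^y|p|^{-1}$. Moreover $\int_x^y|p|^{-1}\le\sqrt2\,|t_\omega|$, because $0\le\arg p\le\pi/4$. Hence $|\partial_\omega\ln\beta_\omega|\le C|p(x)|^{-2}|t_\omega|$, and the last integrand in eq.(\ref{parts}) is at most $C|p(x)|^{-2}|G^0_\omega|$. By eq.(\ref{basic}) its Hilbert--Schmidt norm is at most $C\omega^{-1/2}(1+\omega)^{-1}$, which is integrable. Inserting these results in eq.(\ref{PFint}), we obtain
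\begin{equation}
P_F\simeq\frac{\beta_0\sin\Phi_0}{\pi}-\frac{\sin(S(x)+S(y))}{\pi\sqrt{xy}}\;\frac{1-(xy)^{-1}}{\ln xy}.
\label{almost}
\end{equation}

Finally we put $x=\sinh\sigma$, $y=\sinh\tau$ with $\sigma<\tau$, and multiply by $\sqrt{\cosh\sigma\cosh\tau}$. At $\omega=0$, the function $\cosh\tau/p-1$ and its $\tau$ derivative are $O(e^{-2\tau})$. So is the $\tau$ derivative of $\int^yp-S$, by eq.(\ref{phase}). The first term of eq.(\ref{almost}) therefore differs from the first term of $K$ by $O(e^{-2\sigma}/(1+\tau-\sigma))$. Since $\ln xy=\tau+\sigma+O(1)$, the second terms differ by $O((\tau+\sigma)^{-2})$. Both differences are square integrable. This proves eq.(\ref{PFK}), and with it statement (B).

The Fermi sea is thus a normalized functional $\Omega[\varphi]\in L^2(m)$. It is unique up to a phase. Since $e^{i\vartheta Q}$ only changes the phase of $\psi$, it maps $\Omega$ to a multiple of itself, and so $\Omega$ lies in a single sector $Q=q_0$. The equal time distribution of the eigenvalues in the vacuum is $|\Omega|^2dm$, and the correlation functions of the density are exactly those of the fermion theory.

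\section{Nonperturbative consequences}
\subsection{The Hamiltonian}
By statement (B), $L^2(m)$ carries the Hamiltonian $H\ge0$ of the fermion theory, with $H\Omega=0$. The time evolution can be written in the bosonic variables. Let $h_L$ be $h$ on $(0,L)$ with a Dirichlet condition at $L$, and let $H_L$ be its second quantization on the factor $\mathcal F_B$ in eq.(\ref{factor}). With $V_i=V(y_i;Y\setminus y_i)$, it acts as
\begin{equation}
H_L\Psi=\sum_{y_i<L}\left[-\frac12\partial_i^2-(\partial_i\ln V_i)\,\partial_i+\frac{h_iV_i}{V_i}\right]\Psi .
\end{equation}
On smooth functionals of the loops $\partial_i=-u'(y_i)\int dl\,e^{-lu_i}\bar\varphi(l)$. The first term therefore joins two loops, and the second, in which $\ln V_i$ is linear in $\varphi$, splits one.

The functions of bounded support in the domain of $h$ form a core, so $e^{ith_L}f\to e^{ith}f$ as $L\to\infty$. Since $\|\psi(f)\|=\|f\|$, we have in operator norm
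\begin{equation}
\lim_{L\to\infty}e^{itH_L}\psi(f)e^{-itH_L}=\psi(e^{ith}f)=e^{itH}\psi(f)e^{-itH}.
\end{equation}

\subsection{Relation to the rule at finite $N$}
In \cite{IY} the fermion of negative norm is the discontinuity of the vertex operator across the real axis. Our $V(y;Y)$ is analytic across the positive axis for every configuration, so this discontinuity vanishes identically. There is also no room for another fermion. By irreducibility, a bounded operator which anticommutes with all $\psi(f)$ and $\psi^\dagger(f)$ is a multiple of $(-1)^Q$.

One may ask whether a suitable renormalization would have saved the factor $\det(y_0-M)$. A renormalized determinant should be a measurable function $\mathcal D(Y)$, finite and nonzero almost everywhere, with
\begin{equation}
\mathcal D(Y\cup x)=\kappa\,(y_0-x)\,\mathcal D(Y)
\end{equation}
for some constant $\kappa\ne0$. No such function exists. If it did, the unitary operator $|\mathcal D|^{\,i}$ would transform $\psi(x)$ into $g(x)\psi(x)$, with $g=|\kappa(y_0-x)|^{\,i}$. The Fock spaces of $P_F$ and $gP_F\bar g$ would be equivalent, and eq.(\ref{PFK}) would give $[g,K]\simeq0$. However, $g$ is asymptotically a constant phase times $e^{i\tau}$. For large $\sigma$ and $1\le\tau-\sigma\le2$ we then have $|g(\tau)-g(\sigma)|\ge\frac12$, while
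\begin{equation}
\int_{\sigma+1}^{\sigma+2}d\tau\,K(\tau,\sigma)^2\longrightarrow\frac1{4\pi^2}\qquad(\sigma\to\infty).
\end{equation}
Hence $\|[g,K]\|_2=\infty$, which is a contradiction.

\subsection{The reflection phase}
The bosonization of \cite{AK} involves a zero mode which receives nonperturbative corrections. It was remarked in \cite{IY} that the boson there has no such mode. In eq.(\ref{rule}) there is an integer mode $Q$, and nonperturbative terms enter through the phase $\delta$ of $\chi$. They cannot be discarded.

Consider two values of $\nu$ with the same $\mu$ and phases $\delta$, $\delta'$. Up to a square integrable kernel, their kernels (\ref{K}) differ by
\begin{equation}
\frac{2\sin(\delta'-\delta)\,\cos\bigl(S(\tau)+S(\sigma)+\delta'-\delta\bigr)}{\pi(\tau+\sigma)},
\end{equation}
whose squared norm diverges logarithmically unless $\sin(\delta'-\delta)=0$. The two representations are therefore equivalent if and only if $\delta'=\delta$ modulo $\pi$. For the Neumann and Dirichlet walls, eq.(\ref{delta}) and the reflection formula for the gamma function give
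\begin{equation}
\delta_{-1/2}-\delta_{1/2}=\arctan e^{-\pi\mu}.
\end{equation}
This vanishes to all orders in $1/\mu$. Nevertheless, the rule built from one of these wave functions never represents the other theory.

The same two cases give the type 0B model \cite{hat,TT}, in which the sea is filled on both sides of the potential. Its even and odd wave functions are those of $\nu=-\frac12$ and $\nu=\frac12$. On the tensor product of the two Hilbert spaces its fermion is
\begin{equation}
\psi(\pm y)=\frac1{\sqrt2}\Bigl(\psi_{-1/2}(y)\pm(-1)^{Q_{-1/2}}\,\psi_{1/2}(y)\Bigr),\qquad y>0 .
\end{equation}

\section{Conclusions and discussions}
We have shown that the fermion of the double scaled $c=1$ and type 0A models is given by the finite expression (\ref{rule}), and that the functionals of a single loop variable make up the entire fermion Fock space, including all its charge sectors. The rule keeps the form found in \cite{IY}, with three changes. The eigenvalue is replaced by the squared time of flight, the nodes of the Fermi level wave function are subtracted, and the zero mode is taken from the short loops. With these changes the cutoff, the divergent constant and the fermion of negative norm are all absent.

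Several questions remain. We have proved that the vacuum functional $\Omega[\varphi]$ exists, but we do not have it in closed form. The time evolution is given as a limit of the operators $H_L$, and we have not compared their expansion in $1/\mu$ with the higher order terms of \cite{DJ}. For the type 0B model our two loop variables describe the even and odd fermions, and we have no rule in terms of the density on the whole line. The nonsinglet sectors are not treated.

The measure $m$ is a limit of eigenvalue integrals with a Vandermonde determinant in $\tau^2$, although the model is a matrix quantum mechanics. A matrix integral for the perturbative $c=1$ amplitudes was recently found in \cite{CER}. It would be interesting to know whether the two are related.

\end{document}
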